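# The Tree Conjecture Holds for Bipartite Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the network creation game of Fabrikant et al. [PODC'03], each of $n$ agents buys edges at price $\alpha$ and also pays her total distance to all other agents. The tree conjecture asserts that every equilibrium network is a tree once $\alpha\ge n$. The best published bound requires $\alpha>2n$.

We settle the conjecture for bipartite networks, with the exact threshold. For $n\ge5$ and $\alpha>n-3$ every bipartite equilibrium is a tree, and this fails at $\alpha=n-3$. The proof rests on a discharging argument whose charges grow exponentially with the distance from a most central agent. We also show that for $\alpha\ge n$ every biconnected component of an equilibrium must contain cycles of both parities, and that the price of anarchy of equilibrium trees is exactly $3$. The conjecture for general networks remains open.

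## 1 Introduction

When a network is built by its participants, every link has to be worth its price to whoever pays for it. Links on cycles are not needed for connectivity, so they should disappear once links are expensive enough. The tree conjecture predicts when this happens in the model of Fabrikant et al. [8]: as soon as a link costs as much as moving one step away from everybody.

A long sequence of papers has lowered the price above which cycles are impossible, but a factor of two remains. We work directly at the conjectured price. We find two local configurations, one of which must occur in any counterexample, and we show that neither can occur in a bipartite equilibrium.

### 1.1 Model and Definitions

Let $V$ be a set of $n$ agents. Agent $u$ chooses a set $S_u\subseteq V\setminus\{u\}$ and buys an undirected edge to each of its members. We write $u\to v$ for an edge $uv$ that is bought, or *owned*, by $u$. Let $d$ denote the distance in the resulting network $G$. The cost of $u$ is
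$$\alpha|S_u|+D(u),\qquad\text{where } D(u)=\sum_{y\in V}d(u,y)$$
is her *distance cost*. The network is *stable* if the strategies form a pure Nash equilibrium. A stable network is connected, and each of its edges has exactly one owner.

The *social cost* is the sum of all agents' costs. The *price of anarchy* (PoA) is the supremum of the ratio between the social cost of a stable network and the minimum social cost for the same $n$ and $\alpha$.

A *biconnected component* is a maximal connected subgraph with at least three vertices and no cut-vertex. A connected network is a tree if and only if it has no such component.

### 1.2 Related Work

Fabrikant et al. [8] introduced the game. They proved that stable trees have PoA at most $5$, and they constructed stable trees whose ratio is arbitrarily close to $3$. Their original tree conjecture had a constant threshold and was refuted by Albers et al. [1], who also proved that all equilibria are trees for $\alpha\ge12n\lceil\log n\rceil$. Mamageishvili et al. [9] gave non-tree equilibria for $\alpha=n-3$.

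The first linear threshold, $273n$, is due to Mihalák and Schlegel [10]. It was lowered to $65n$ in [9], to $17n$ by Àlvarez and Messegué [2], to $4n-13$ by Bilò and Lenzner [4], and to $3n-3$ and then $2n$ by Dippel and Vetta [6, 7]. The last four papers use the fact that every agent on a shortest cycle owns exactly one of its edges. This fact is established there only for prices of about $2n$ or more.

The PoA is $2^{O(\sqrt{\log n})}$ for every $\alpha$ [5]. For each fixed $\varepsilon>0$ and $\alpha>(1+\varepsilon)n$, biconnected components have bounded size and the PoA is constant [3]. For stable trees, Bilò and Lenzner [4] improved the upper bound to $3+\frac{2n}{2n+\alpha}$.

### 1.3 Our Contribution

Our main result is that for $n\ge5$ and $\alpha>n-3$, no biconnected component of a stable network is bipartite (Theorem 10). This proves the tree conjecture for bipartite networks, and the threshold is best possible (Proposition 11). We also prove the conjecture for networks without even cycles (Theorem 12). In Section 3 we close the gap for the PoA of stable trees. We do not settle the case of components that contain cycles of both parities.

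There are two new ingredients. The first is a discharging lemma which finds a low-degree vertex with a prescribed ownership pattern (Lemma 8). The second is an inequality which, in a bipartite component, forces this vertex to lie within distance two of a most central agent (Lemma 9). Together they reduce the problem to a single cycle of length six.

Three tools come from earlier work. Redirecting edges to the root of a shortest path tree is the basic deviation of [4]. Rooting at an agent of minimum distance cost is done in [3, 7]. Lemma 2 extends a swap argument for vertices of degree two, which can be found in [7].

## 2 The Tree Conjecture for Bipartite Networks

Throughout this section, $G$ is a stable network and $H$ is a biconnected component of $G$. We first record what deletions and short swaps tell us. We then introduce free edges, relays and junctions, and finally combine these ingredients.

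Shortest paths between vertices of $H$ stay in $H$. Every $y\in V$ has a unique closest vertex in $H$, its *gate*, and every path from $H$ to $y$ passes through this gate. For $x\in V(H)$, let $W(x)$ be the set of agents with gate $x$. These sets are nonempty and partition $V$. If $H$ is bipartite, then
$$|d(a,y)-d(b,y)|=1\quad\text{for every edge } ab \text{ of } H \text{ and every } y\in V. \tag{1}$$

### 2.1 Deletions and Short Swaps

For an edge $u\to v$ of $H$, define its *loss* at $y$ by
$$\ell_{uv}(y)=d_{G-uv}(u,y)-d(u,y).$$

**Observation 1.** *Let $u\to v$ be an edge of $H$.*

- *(a) We have $\alpha\le\sum_{y\in V}\ell_{uv}(y)$.*
- *(b) If the edge lies on a cycle of length $k$, then $\ell_{uv}(y)\le k-2$ for all $y$.*
- *(c) If $\ell_{uv}(y)>0$, then $v$ is the only neighbor of $u$ that is closer to $y$ than $u$ is.*

For an edge $u\to v$ of $H$ and a neighbor $z\ne u$ of $v$ in $H$, let
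$$
\begin{aligned}
A(u,v,z)&=\{y: d(u,y)=d(z,y)+2\},\\
B(u,v,z)&=\{y: \ell_{uv}(y)>0\text{ and } d(z,y)=d(v,y)+1\}.
\end{aligned}
$$

**Lemma 2.** *If $H$ is bipartite, then $|A(u,v,z)|\le|B(u,v,z)|$.*

*Proof.* Let $u$ replace $u\to v$ by $u\to z$. Every agent in $A(u,v,z)$ gets closer to $u$ by one. An agent $y$ can get farther only if $\ell_{uv}(y)>0$, and then by at most one, because $u$ can use the path $u,z,v$. By (1), every $y$ with $\ell_{uv}(y)>0$ lies in $A(u,v,z)$ or in $B(u,v,z)$. Thus the cost of $u$ changes by at most $|B(u,v,z)|-|A(u,v,z)|$. By stability, this number is nonnegative. ∎

Cycles of length four are excluded for $\alpha>n-2$ in [4]. We need the following variant.

**Lemma 3.** *If $n\ge5$, $\alpha>n-3$ and $H$ is bipartite, then $H$ has no cycle of length four.*

*Proof.* Let $u_0,u_1,u_2,u_3$ be such a cycle, with indices taken modulo $4$. Suppose that some agent, say $u_0$, owns both of her cycle edges. She can replace them by a single edge to $u_2$. Her distance to $u_2$ falls by one, and her distance to each of the other $n-2$ agents grows by at most one. Hence $\alpha\le n-3$, a contradiction.

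So we may assume that the edges are $u_i\to u_{i+1}$. If $u_i\to u_{i+1}$ has positive loss at $y$, then (1) and Observation 1(c) give $d(u_{i-1},y)=d(u_{i+1},y)+2$. Hence $u_{i+1}$ is the unique vertex of the cycle closest to $y$. The four sets of agents with positive loss are therefore disjoint. Applying Observation 1 to the smallest one gives $\alpha\le2\lfloor n/4\rfloor\le n-3$, again a contradiction. ∎

### 2.2 Free Edges

Fix a *root* $r\in V(H)$ that minimizes $D$ over $V(H)$. The *level* of $x\in V(H)$ is $d(r,x)$. A *parent* of $x$ is a neighbor in $H$ whose level is smaller by one.

**Definition 4 (Free Edge).** An edge $u\to v$ of $H$ is *essential* if $u$ is the only parent of $v$. Every other edge of $H$ is *free*.

All edges of $H$ owned by $r$ are essential. An edge within a level is free, and so is an edge that an agent buys to one of her parents. At most one essential edge enters any vertex.

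**Lemma 5.** *Let $u\ne r$, and let $F$ be a set of free edges owned by $u$. Obtain $G'$ by deleting $F$ and then adding the edge $ur$ if it is absent. Then $d_{G'}(u,y)\le1+d(r,y)$ for all $y\in V$.*

*Proof.* By passing to gates, it suffices to consider $y\in V(H)$. We use induction on the level of $y$. The cases $y=r$ and $y=u$ are clear. Any other $y$ has a parent $p$ with $py\notin F$. Indeed, the only edge of $F$ that can be incident to $y$ is $u\to y$, and if this edge is free, then $y$ has a parent other than $u$. Hence
$$d_{G'}(u,y)\le d_{G'}(u,p)+1\le 2+d(r,p)=1+d(r,y).\qquad∎$$

**Lemma 6.** *Assume that $\alpha>n-2$, or that the hypotheses of Lemma 3 hold. Then every agent owns at most one free edge.*

*Proof.* Suppose that an agent $u$ at level $h$ owns two free edges. Then $h\ge1$. Apply the strategy change of Lemma 5 to these two edges. Agent $u$ saves at least $\alpha$, and her new distance cost is at most
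$$\sum_{y\ne u}\big(1+d(r,y)\big)=D(r)+n-1-h\le D(u)+n-1-h.$$
Thus $\alpha\le n-1-h$, which is impossible if $\alpha>n-2$.

Under the hypotheses of Lemma 3, the inequality forces $h=1$. One of the two free edges then ends at a vertex of level $2$ with a second parent. This gives a cycle of length four through $r$, contradicting Lemma 3. ∎

### 2.3 Relays and Junctions

The two lemmas of this subsection do not assume that $H$ is bipartite.

**Definition 7 (Relay, Junction).** Let $v\in V(H)$ have an incoming edge $u\to v$ from a parent $u$, and let $v$ own a free edge $v\to z$.

- We call $v$ a *relay* if it has no other edge in $H$.
- We call $v$ a *junction* if it has exactly one other edge in $H$, and this edge is owned by a neighbor on the same level as $v$.

**Lemma 8.** *If every agent owns at most one free edge, then $H$ contains a relay or a junction.*

*Proof.* Every vertex at level $i$ pays $2^i$ along each of the following edges, if it exists, to the other endpoint:

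1. the free edge that it owns;
2. the essential edge that enters it.

Each edge of $H$ carries exactly one payment. Thus, along every incident edge on which it does not pay, a vertex receives $2^j$, where $j$ is the level of the other endpoint.

The root pays nothing and receives a positive amount. Hence some vertex $v$ pays more than it receives. Let $i$ be its level.

Suppose first that $v$ makes two payments, of total value $2^{i+1}$. Then an essential edge $u\to v$ enters $v$, and $v$ owns a free edge. Since $u$ is the only parent of $v$, each further edge brings $2^i$ if it stays within level $i$, and $2^{i+1}$ otherwise. So there is at most one further edge, and it stays within level $i$. Such an edge is free, so it is owned by its other endpoint. Thus $v$ is a relay or a junction.

Suppose now that $v$ makes one payment. Each other incident edge brings at least $2^{i-1}$, and $v$ has degree at least two in $H$. So there is exactly one other edge, and it leads to a parent $u$. Since $u$ pays along an edge to the next level, this edge is a free edge $u\to v$. In particular, $u$ is not the only parent of $v$, so no essential edge enters $v$. The payment of $v$ is therefore made along a free edge that it owns, and $v$ is a relay. ∎

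Next we bound the level of a relay. The idea is to compare the root with the relay's parent rather than with the relay itself.

**Lemma 9.** *Let $v$ be a relay at level $h\ge2$, with edges $u\to v\to z$. Let $Q=\{y:d(u,y)=d(v,y)\}$. Then*
$$(h-1)\big(|W(v)|+1\big)\le 2|A(u,v,z)|+|Q|.$$

*Proof.* Write $A=A(u,v,z)$ and $U=W(v)\cup\{u\}$. The sets $A$, $Q$ and $U$ are pairwise disjoint. Since $u$ and $z$ are the only neighbors of $v$ in $H$,
$$d(v,y)=1+\min\{d(u,y),d(z,y)\}\quad\text{for all }y\notin W(v). \tag{2}$$
Hence, outside $U$, the quantity $1+d(u,y)-d(v,y)$ equals $2$ on $A$, equals $1$ on $Q$, and vanishes elsewhere.

Let $v$ replace the free edge $v\to z$ by $v\to r$. Her distances to $U$ do not change. By Lemma 5 and stability,
$$0\le\sum_{y\notin U}\big(1+d(r,y)-d(v,y)\big)=2|A|+|Q|+\sum_{y\notin U}\big(d(r,y)-d(u,y)\big).$$
Every $y\in U$ satisfies $d(r,y)-d(u,y)=h-1$. So the last sum equals $D(r)-D(u)-(h-1)|U|$. The claim follows from $D(r)\le D(u)$. ∎

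### 2.4 Combining the Ingredients

**Theorem 10.** *For $n\ge5$ and $\alpha>n-3$, every biconnected component of a stable network contains an odd cycle. In particular, every stable bipartite network is a tree.*

*Proof.* Suppose that $H$ is bipartite. No edge of $H$ stays within a level, so there is no junction. By Lemmas 6 and 8, there is a relay $v$ with edges $u\to v\to z$. Let $h$ be its level, and write $W=W(v)$ and $A=A(u,v,z)$.

For $y\in B(u,v,z)$, both $u$ and $z$ are farther from $y$ than $v$ is, so $y\in W$ by (2). Lemma 2 therefore gives
$$|A|\le|W|. \tag{3}$$
If $\ell_{vz}(y)>0$, then $y\in A$ by (1) and Observation 1(c). Consequently,
$$B(v,z,p)\subseteq A\quad\text{for every neighbor }p\ne v\text{ of }z\text{ in }H. \tag{4}$$

By (1), the set $Q$ of Lemma 9 is empty. If $h\ge3$, that lemma gives $|W|+1\le|A|$, contradicting (3). So $h\le2$.

If $h=1$, then $u=r$ and $z$ is at level $2$. As $v\to z$ is free, $z$ has a second parent, which gives a cycle of length four. If $h=2$ and $z$ is at level $1$, then $r,u,v,z$ is such a cycle. By Lemma 3, it follows that $h=2$ and $z$ is at level $3$.

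Since $v\to z$ is free, $z$ has a parent $p\ne v$. Let $b$ be a parent of $p$. Lemma 3 implies $b\ne u$, so
$$r,\ u,\ v,\ z,\ p,\ b$$
is a cycle of length six. As $H$ is bipartite and has no cycle of length four, distances along this cycle agree with distances in $G$. We distinguish two cases according to the owner of the edge $zp$.

*Case 1: $z$ owns $zp$.* Let $T=\{y:\ell_{zp}(y)>0\}$. By (1) and Observation 1(c), $T\subseteq A(v,z,p)$. The set $B(v,z,p)$ is disjoint from $T$, because its members are farther from $p$ than from $z$. Lemma 2 and (4) give
$$|T|\le|B(v,z,p)|\le|A|-|T\cap A|. \tag{5}$$

By Observation 1(b), every loss $\ell_{zp}(y)$ is at most $4$. For $y\in T\setminus A$ we have $d(v,y)=d(z,y)+1$, and hence $d(u,y)=d(z,y)$. A shortest path from $u$ to $y$ thus avoids $z$, and the detour $z,v,u$ shows that $\ell_{zp}(y)\le2$. Using Observation 1(a), (5) and (3), we obtain
$$\alpha\le2|T|+2|T\cap A|\le2|A|\le|A|+|W|.$$
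The sets $A$ and $W$ are disjoint and contain none of $u$, $r$ and $b$. Hence $\alpha\le n-3$, a contradiction.

*Case 2: $p$ owns $zp$.* The edge $p\to z$ is free, since $v$ is another parent of $z$. By Lemma 6, $p$ does not also own the edge to her parent $b$. So this edge is $b\to p$. From $d(b,z)=2$ and $d(b,v)=3$ we get
$$W\cup\{z\}\subseteq A(b,p,z).$$

We claim that $B(b,p,z)\subseteq A(v,z,p)$. Let $y\in B(b,p,z)$ and put $m=d(p,y)$. Then $d(b,y)=d(z,y)=m+1$. Since $p$ is the only neighbor of $b$ that is closer to $y$, we have $d(r,y)=m+2$, and therefore $d(u,y)\ge m+1$. Moreover, $y\notin W$, because agents in $W$ are closer to $z$ than to $p$. Now (2) gives $d(v,y)=m+2$, which proves the claim.

Applying Lemma 2 twice, followed by (4) and (3), yields
$$|W|+1\le|A(b,p,z)|\le|B(b,p,z)|\le|A(v,z,p)|\le|B(v,z,p)|\le|A|\le|W|.$$
This contradiction completes the proof. ∎

The existence of non-tree equilibria at $\alpha=n-3$ is due to Mamageishvili et al. [9]. We claim no novelty for the next example, and verify it only to show that a bipartite network attains this value.

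**Proposition 11.** *For every odd $n\ge7$, there is a stable bipartite non-tree network with $\alpha=n-3$.*

*Proof.* Write $n=2s+3$, so that $s\ge2$ and $\alpha=2s$. Take two hubs, each buying edges to $s-1$ leaves of its own. Add three connectors, each buying an edge to both hubs.

Leaves own no edges, and a hub cannot drop an edge without isolating a leaf. So these agents can only add edges. The distance saved by several new edges is at most the sum of their individual savings. A leaf saves $2s$, $s+2$, $s+1$ or $1$ by linking to the other hub, a leaf of that hub, a connector or a sibling, respectively. A hub saves at most $s$ per edge. None of these amounts exceeds $\alpha$.

A connector has cost $2\alpha+4s+2$. With $k\ge2$ edges, her cost is at least $k\alpha+2(n-1)-k\ge2\alpha+4s+2$. In the network without her, hubs and connectors have distance cost $4s$, and leaves have distance cost $6s$. So with one edge her cost is at least $\alpha+(n-1)+4s=2\alpha+4s+2$. With no edge she is isolated. ∎

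### 2.5 Networks without Even Cycles

Lemma 9 also lets us exclude odd cycles as components.

**Theorem 12.** *For $n\ge5$ and $\alpha\ge n$, every biconnected component of a stable network contains both an odd and an even cycle.*

*Proof.* Theorem 10 provides the odd cycle. A biconnected graph that is not a cycle contains three internally disjoint paths with common endpoints, and two of them form an even cycle. It remains to exclude the case that $H$ is a cycle of length $2h+1$.

Name its vertices $r=v_0,v_1,\dots,v_h,z_h,\dots,z_1$ in cyclic order, so that indices are levels. Put $a_i=|W(v_i)|$ and $b_i=|W(z_i)|$. By symmetry, assume that $v_h$ owns the free edge $v_hz_h$. By Lemma 6, $v_{h-1}$ owns $v_{h-1}v_h$, so $v_h$ is a relay. Observation 1(a) for $v_h\to z_h$ gives
$$\alpha\le\sum_{i=1}^h(2i-1)b_i. \tag{6}$$
This rules out $h=1$.

Let $h\ge2$. Agent $v_{h-1}$ does not gain by moving her edge from $v_h$ to $z_h$. Agent $v_h$ does not gain by moving her edge from $z_h$ to $z_{h-1}$. Hence
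$$a_h\ge b_2+\dots+b_h\qquad\text{and}\qquad b_h\ge b_1+\dots+b_{h-1}. \tag{7}$$
Lemma 9, in which $Q=W(z_1)$, now gives
$$(h-1)(a_h+1)\le2(b_2+\dots+b_h)+b_1\le3a_h.$$
Thus $h\le3$.

If $h=2$, then $D(z_2)\ge D(r)$ reads $2a_0+a_1\ge a_2+2b_2$, so $a_0+a_1>b_2$. Together with (7) and (6), this gives $n>3b_2+b_1\ge\alpha$, a contradiction.

Let $h=3$. If $z_2$ owned $z_2z_3$, then her option of moving this edge to $v_3$ would force $b_3\ge a_2+a_3$, contradicting (7). So $z_3$ owns this edge. Her options of moving it to $z_1$ and of deleting it give
$$b_2\ge a_0+b_1\qquad\text{and}\qquad\alpha\le a_0+3b_1+5b_2.$$
The inequality $D(z_3)\ge D(r)$ reads $3a_0+2a_1+b_1\ge2a_3+b_2+3b_3$. Since $a_0\le b_2\le b_3$ and $b_1\le b_2$, it follows that $a_1\ge a_3$. By (7), $b_3\ge b_1+b_2$ and $a_3\ge b_1+2b_2$. Therefore
$$n>a_0+2a_3+b_1+b_2+b_3\ge a_0+4b_1+6b_2>\alpha,$$
a contradiction. ∎

## 3 The Exact Price of Anarchy of Stable Tree Networks

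A *centroid* of a tree is a vertex whose removal leaves components that each contain at most half of the vertices. Every tree has one. We use the following result.

**Lemma 13 (Bilò and Lenzner [4, Section 3]).** *Let a stable tree be rooted at a centroid $c$, and let $u\to v$ be an edge with $u,v\ne c$. Then $u$ is the parent of $v$, and $v$ is a centroid of the subtree rooted at $v$.*

The analysis in [4] proceeds through the diameter. Summing the distance costs directly gives the optimal constant.

**Theorem 14.** *For $\alpha\ge2$, the social cost of a stable tree on $n\ge2$ vertices is at most $3-\frac{n+2}{\alpha+2n-2}$ times the optimum.*

*Proof.* Root the tree at a centroid $c$. For $v\ne c$, let $c=v_0,v_1,\dots,v_h=v$ be the path from the root, and let $n_i$ be the size of the subtree rooted at $v_i$. Set $n_i=0$ for $i>h$.

We have $n_1\le n/2$ and $n_2\le n_1-1$. By Lemma 13, $n_{i+1}\le n_i/2$ for $i\ge2$. Hence
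$$2\sum_{i=1}^hn_i\le2n_1+4n_2\le3n-4.$$

Put $\Delta(v)=D(v)-D(c)$. Moving from $v_{i-1}$ to $v_i$ changes the distance cost by $n-2n_i$, so
$$n\,d(c,v)=\Delta(v)+2\sum_{i=1}^hn_i\le\Delta(v)+3n-4.$$
By paying at most $\alpha$, agent $v$ can be adjacent to $c$ and have distance cost at most $D(c)+n-2$. Thus $\Delta(v)\le\alpha+n-2$. It follows that
$$\sum_{v\in V}D(v)=\sum_{v\ne c}\big(n\,d(c,v)+\Delta(v)\big)\le(n-1)(2\alpha+5n-8).$$

The social cost is therefore at most $(n-1)(3\alpha+5n-8)$. For $\alpha\ge2$ the star is optimal [8], and it costs $(n-1)(\alpha+2n-2)$. Dividing proves the claim. ∎

Together with the lower bound of Fabrikant et al. [8] and Theorem 10, this yields the following.

**Corollary 15.** *The PoA of stable trees, taken over all $n$ and all $\alpha\ge2$, is exactly $3$. For $n\ge5$ and $\alpha>n-3$, every stable bipartite network costs less than three times the optimum.*

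## 4 Conclusion

We have proved the tree conjecture for bipartite networks, with the sharp threshold $n-3$, and for networks without even cycles.

For $\alpha\ge n$, Lemmas 6, 8 and 9 apply to every network. Any counterexample to the full conjecture must therefore contain a relay or a junction in each biconnected component. Odd cycles obstruct the rest of our argument in two ways. They allow junctions, and they allow agents that are equally far from both ends of an edge. Such agents account for the term $|Q|$ in Lemma 9 and are not covered by the case analysis in Theorem 10.

Parity also affects the threshold itself: the cycle of length five in which every agent owns one edge is stable for $\alpha=4=n-1$. Excluding relays and junctions in the presence of odd cycles, for $\alpha\ge n$, would settle the conjecture.
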